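\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\def\rmlabel{\upshape({\itshape \roman*\,})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}_q}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Off-diagonal size-Ramsey numbers]
{On off-diagonal size-Ramsey numbers of graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size-Ramsey number $\hat r(H,F)$ is the least number of edges of a graph
in which every red-blue edge colouring produces a red $H$ or a blue $F$.
For $n$-vertex graphs of bounded degree we prove an upper bound whose exponent
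depends on the sparser of the two graphs alone: if $F$ is $d$-degenerate, then
$\hat r(H,F)=O(n^{2-1/(9d)})$, however large the bound on the degrees may be.
For large degrees this is polynomially smaller than the size of any universal graph.
\end{abstract}

\maketitle

\section{Introduction and Results}

Given graphs $H$ and $F$, let $\hat r(H,F)$ denote the minimum number of edges
of a graph~$G$ such that every red-blue colouring of $E(G)$ contains a red copy
of $H$ or a blue copy of~$F$, and put $\hat r(H)=\hat r(H,H)$. These
\emph{size-Ramsey numbers} go back to Erd\H os, Faudree, Rousseau, and
Schelp~\cite{EFRS}. They are linear for paths, by a theorem of Beck~\cite{Beck}.
For the $n\times n$ grid, Clemens, Miralaei, Reding, Schacht, and
Taraz~\cite{CMRST} obtained the bound $n^{3+o(1)}$, which Conlon, Nenadov, and
Truji\'c~\cite{CNTgrid} lowered to~$O(n^{5/2})$.

The central problem of the area concerns arbitrary $n$-vertex graphs $H$ whose
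maximum degree is at most a constant $\Delta$. R\"odl and Szemer\'edi~\cite{RSz}
showed that $\hat r(H)$ need not be linear, and Tikhomirov~\cite{Tik} raised
their lower bound to $n\exp(c\sqrt{\log n})$. The first subquadratic upper
bound, $n^{2-1/\Delta+o(1)}$, is due to Kohayakawa, R\"odl, Schacht, and
Szemer\'edi~\cite{KRSSz}. It was improved for cubic graphs
in~\cite{CNTcubic,DP}. Allen and B\"ottcher~\cite{AB} proved the bound
$n^{2-1/d+o(1)}$ for those $H$ that are $d$-degenerate, and recently Campos,
Dahia, Marciano, and Mota~\cite{CDMM} reached
\begin{equation}\label{eq:CDMM}
	\hat r(H)\le n^{2-2/\Delta+O(\Delta^{-2})}
\end{equation}
in general.

The host graphs behind these general bounds are \emph{universal}, that is, they
contain all graphs of the class under consideration. A graph containing all
$n$-vertex graphs of maximum degree~$\Delta$ has $\Omega(n^{2-2/\Delta})$
edges~\cite{ACKRRSz}. Hence~\eqref{eq:CDMM} is close to the limit of this
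approach, and every exponent obtained in this way tends to $2$ as $\Delta$
grows. The same obstacle arises for $\hat r(H,F)$, even if $F$ is a grid or a
triangle. We overcome it by building the host graph from~$H$ itself.

\begin{thm}\label{thm:main}
For all integers $d\ge1$ and $\Delta\ge2$ there is a constant $C$ with the
following property. For every graph $H$ with $n$ vertices and maximum degree at
most $\Delta$ there is a graph $G$ with
\[
	e(G)\le Cn^{2-\frac1{9d}}
\]
such that, in every red-blue colouring of $E(G)$, the red subgraph contains $H$
or the blue subgraph contains every $d$-degenerate graph with at most $n$
vertices and maximum degree at most $\Delta$.
\end{thm}

For $\Delta>18d$ the graph $G$ is polynomially smaller than any universal graph
for maximum degree~$\Delta$, so its dependence on $H$ cannot be avoided. The
saving in the exponent has the right order of magnitude. Indeed, if
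$3\le d\le\Delta$ and $H$ has an edge, then the colouring without red edges
shows that $G$ is universal for maximum degree $d$, whence
$e(G)=\Omega(n^{2-2/d})$. In terms of size-Ramsey numbers we obtain the following.

\begin{cor}\label{cor:main}
Let $H$ and $F$ have at most $n$ vertices and maximum degree at most~$\Delta$.
If one of them is $d$-degenerate, then
$\hat r(H,F)=O_{d,\Delta}\big(n^{2-1/(9d)}\big)$.
\end{cor}

Thus, for every $H$ of bounded degree, the exponent is at most $2-1/18$ if $F$
is a grid or a triangle, and at most $2-1/45$ if $F$ is any planar graph of
bounded degree. We have not optimised the constant $9$. The result is a
genuinely off-diagonal one. For $H=F$ it is weaker than the bound
in~\cite{AB}, and it does not decide the conjecture of R\"odl and Szemer\'edi
that $\hat r(H)\ge n^{1+\varepsilon}$ for some graphs of bounded degree.

The host graph consists of many randomly placed blow-ups of $H$, together with
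a Cayley graph $\Gamma$. If there is no blue $F$, then a container theorem
from~\cite{CDMM} allows us to find a blow-up in which only a polynomially small
fraction of the vertices of $H$ is obstructed by blue edges. These vertices are
moved into a large clique of $\Gamma$. Their neighbours are moved into
different hyperplanes through this clique, so that the edges between two
neighbours are again uniformly distributed pairs, which the containers control.
Random blow-ups of the target graph were used by Kohayakawa, Pr\"omel, and
R\"odl~\cite{KPR} for induced Ramsey numbers, and Dragani\'c and
Petrova~\cite{DP} combined two different host graphs. Our embedding of~$F$ into
$\Gamma$, one coordinate at a time, is in the spirit of the universal graphs of
Alon and Capalbo~\cite{AC}.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. The \emph{density} of a subset $\cS$ of a finite
set $\Omega$ is $|\cS|/|\Omega|$. A graph is \emph{$d$-degenerate} if its
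vertices can be ordered so that each has at most $d$ earlier neighbours. Every
subgraph of such a graph $F$ on $v\ge3$ vertices has at most $1+d(v-2)$ edges,
and therefore
\begin{equation}\label{eq:m2}
	m_2(F):=\max\Big\{\frac{e(F')-1}{v(F')-2}\colon F'\subseteq F,\ v(F')\ge3\Big\}\le d\,.
\end{equation}
Call a graph on $N$ vertices \emph{$\alpha$-close to $K_m$-free} if the deletion
of at most $\alpha\binom N2$ edges destroys all its copies of $K_m$. We use the
following case of~\cite[Theorem~1.4]{CDMM}, which rests on a container lemma of
Campos and Cheng.

\begin{thm}[Container theorem]\label{thm:cont}
For all $\Delta\ge2$ and $\alpha>0$ there is a constant $C_0$ such that for
every graph $F$ with maximum degree $\Delta$ and every $N\ge C_0v(F)$ there is
a family~$\cX_F$ of subgraphs of $K_N$ with the following properties:
\begin{enumerate}[label=\rmlabel]
\item $|\cX_F|\le\exp\big(C_0N^{2-1/m_2(F)}\log^3N\big)$,
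\item every $F$-free subgraph of $K_N$ is contained in a member of $\cX_F$,
\item every member of $\cX_F$ is $\alpha$-close to $K_{\Delta+1}$-free.\qed
\end{enumerate}
\end{thm}

We also need the product form of Ramsey's theorem (see~\cite[Section~5.1]{GRS}).

\begin{thm}[Product Ramsey theorem]\label{thm:ramsey}
For all positive integers $k$, $r_1,\dots,r_k$, and $z$ there is an $M$ such
that for every $2$-colouring of
$\binom{[M]}{r_1}\times\dots\times\binom{[M]}{r_k}$ there are $z$-element sets
$I_1,\dots,I_k\subseteq[M]$ for which
$\binom{I_1}{r_1}\times\dots\times\binom{I_k}{r_k}$ is monochromatic.\qed
\end{thm}

Both the red and the blue embedding rely on dependent random choice for
hypergraphs, as developed by Kostochka and R\"odl~\cite{KR} and by Conlon, Fox,
and Sudakov~\cite{CFS}. We include the short proof of the version we need.

\begin{lemma}\label{lem:drc}
Let $\ell$, $D\ge1$ be integers, let $\eta$, $\gamma>0$, and let $N$ be
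sufficiently large. Suppose that $\Omega_1,\dots,\Omega_\ell$ are nonempty sets
of size at most $N^D$ and that
$\cS\subseteq\Omega_1\times\dots\times\Omega_\ell$ has density at least $\eta$.
\begin{enumerate}[label=\rmlabel]
\item\label{it:drc1}
There are nonempty sets $\cS_i\subseteq\Omega_1\times\dots\times\Omega_i$ for
$0\le i\le\ell$, with $\cS_\ell=\cS$, such that for all $i\in[\ell]$ and all
$s_1,\dots,s_D\in\cS_{i-1}$ at least $N^{-\gamma}|\Omega_i|$ elements
$x\in\Omega_i$ satisfy $(s_1,x),\dots,(s_D,x)\in\cS_i$.
\item\label{it:drc2}
There are sets $W_i\subseteq\Omega_i$ for $i\in[\ell]$ with the following
property. Given $i\in[\ell]$ and at most $D$ elements $y_r\in W_{i_r}$ with
$i_r<i$, there are at least $N^{-\gamma}|\Omega_i|$ elements $x\in W_i$ such
that, for each $r$, some member of $\cS$ has $y_r$ in position $i_r$ and $x$ in
position $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
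Put $h=\lceil(\ell D^2+1)/\gamma\rceil$, $\eta_\ell=\eta$, and
$\eta_{i-1}=\eta_i^h/2$. Suppose that $\cS_i$ has density at least $\eta_i$.
Pick $x_1,\dots,x_h\in\Omega_i$ independently and uniformly, and let
$\cS_{i-1}$ consist of all~$s$ with $(s,x_1),\dots,(s,x_h)\in\cS_i$. By
convexity the expected density of $\cS_{i-1}$ is at least $2\eta_{i-1}$, so its
density is at least $\eta_{i-1}$ with probability at least $\eta_{i-1}$. If
$s_1,\dots,s_D$ have fewer than $N^{-\gamma}|\Omega_i|$ common extensions in
$\cS_i$, then they all lie in $\cS_{i-1}$ with probability at
most~$N^{-\gamma h}$. There are at most $N^{\ell D^2}$ choices for
$s_1,\dots,s_D$, and $N^{\ell D^2-\gamma h}\le1/N<\eta_{i-1}$. Hence a suitable
set $\cS_{i-1}$ exists, and~\ref{it:drc1} follows by downward induction.

For~\ref{it:drc2} let $W_i$ be the set of last entries of members of $\cS_i$.
By~\ref{it:drc1}, every member of one of the sets $\cS_i$ extends to a member
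of each later one. So for each $y_r$ there is an $s_r\in\cS_{i-1}$ with $y_r$
in position $i_r$, and every common extension $x$ of these $s_r$ is as
required. If no $y_r$ is given, take the extensions of an arbitrary member of
$\cS_{i-1}$.
\end{proof}

Finally, we decompose degenerate graphs into induced stars. A single vertex
counts as a star.

\begin{lemma}\label{lem:stars}
Let $F$ be $d$-degenerate and $k=3d-1$. There are partitions
$\cP_1,\dots,\cP_k$ of~$V(F)$ into sets inducing stars such that every edge of
$F$ lies inside a part of $\cP_j$ for exactly one $j\in[k]$.
\end{lemma}

\begin{proof}
Order $V(F)$ so that every vertex has at most $d$ earlier neighbours, its
\emph{parents}. Treating the vertices $u$ in this order, give each edge from
$u$ to a parent $p$ a colour from~$[k]$ that has not been used on an edge from
$p$ to a parent of $p$, on an edge from $u$ to another parent of $u$, or on an
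edge from $p$ to another parent of $u$. This forbids at most $d+2(d-1)<k$
colours. By the first two rules every colour class is a union of
vertex-disjoint stars, each centred at the common parent of its leaves. By the
third rule no two leaves of such a star are adjacent. Let $\cP_j$ consist of
the components of the spanning subgraph of colour~$j$.
\end{proof}

\section{Properties of the host graph}\label{sec:host}

From now on $d\ge1$ and $\Delta\ge2$ are fixed, and we set
\[
	k=3d-1\,,\qquad m=\Delta+1\,,\qquad\gamma=\frac1{500d^3}\,.
\]
Let $M>m$ be a constant, to be specified in Lemma~\ref{lem:tech}, and let $q$
be a large prime. Asymptotic notation refers to $q\to\infty$. The host graph
has the vertex set
\[
	V=(\FF^3)^k\,,\qquad\text{of size}\qquad N=q^{3k}\,,
\]
and we write $x(j)\in\FF^3$ for the $j$-th \emph{coordinate} of $x\in V$. Note
that $N^{50\gamma}\le q\le N^{1/6}$.

Fix vectors $v_1,\dots,v_M,w_1,\dots,w_M\in\FF^3$ any three of which are
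linearly independent, for instance $2M$ vectors of the form $(1,\xi,\xi^2)$.
Let $\Gamma$ be the graph on $V$ in which distinct $x$ and $y$ are adjacent if
\[
	x(j)-y(j)\in\FF v_b+\FF w_a\qquad\text{for some $j\in[k]$ and $a$, $b\in[M]$.}
\]
Clearly $e(\Gamma)\le kM^2N^2/q$.

\begin{dfn}\label{dfn:site}
A \emph{frame} is a tuple $(j,a_1,\dots,a_m,c)$ with $j\in[k]$ and
$1\le a_1<\dots<a_m<c\le M$. A \emph{site} consists of such a frame and one of
the $q^2$ affine lines $L\subseteq\FF^3$ of direction $v_c$. With a site we
associate its \emph{core} $P=\{x\in V\colon x(j)\in L\}$ and, for $i\in[m]$,
the sets
\[
	\Omega_i=V\,,\qquad
	\Omega_{m+i}=\{x\in V\colon x(j)\in L+\FF w_{a_i}\}\,,\qquad
	\Omega_{2m+i}=P\,,
\]
which have sizes $N$, $N/q$, and $N/q^2$, respectively.
\end{dfn}

Now let $H$ be a graph with maximum degree at most $\Delta$ on
$n\le N^{1-3k\gamma}\le N^{1-6\gamma}$ vertices, and fix a proper colouring
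$\psi\colon V(H)\to[m]$. Put
\[
	t=\lceil N^{2\gamma}\rceil\qquad\text{and}\qquad J=\lceil N^{1+2\gamma}/q^3\rceil\,.
\]
At every site we perform $J$ \emph{trials}. In one trial each $u\in V(H)$
receives two \emph{lists} with $t$ entries each. The entries of its \emph{outer}
list are drawn uniformly from $\Omega_{\psi(u)}$, and those of its \emph{inner}
list from $\Omega_{m+\psi(u)}$. The numbers $\psi(u)$ and $m+\psi(u)$ are the
\emph{indices} of these lists. All choices are independent.

The graph $G$ arises from $\Gamma$ as follows. For every trial and every
$uu'\in E(H)$ we add all edges $xy$ with $x\ne y$ such that, in this trial, $x$
is on a list of $u$ and $y$ is on a list of~$u'$. There are $O(q^2)$ sites and
hence $O(N^{1+2\gamma}/q)=o(N)$ trials. Each trial contributes
$O(nt^2)=O(N^{1-2\gamma})$ edges, so
\begin{equation}\label{eq:size}
	e(G)=O(N^2/q)=O\big(N^{2-\frac1{3k}}\big)\,.
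\end{equation}

Set $B=\lceil4/\gamma\rceil$. Suppose that we are given a graph $X$ on $V$ and,
at every site, sets $W_i\subseteq\Omega_i$ for $i\in[2m]$. For a site and
$Y\subseteq V$ write
\[
	C_i(Y)=\{x\in W_i\setminus P\colon xy\notin E(X)\text{ for all }y\in Y\}\,.
\]
A list of index $i$ at this site is \emph{poor} if for some $Y$ with
$|Y|\le\Delta$ and $|C_i(Y)|\ge\frac12N^{-\gamma}|\Omega_i|$ at most $2B$ of
its entries lie in $C_i(Y)$.

\begin{lemma}\label{lem:host}
Let $\cX$ be a family of at most $\exp(N^2/q^3)$ graphs on $V$. With
probability $1-o(1)$ the lists have the following properties.
\begin{enumerate}[label=\rmlabel]
\item\label{it:host1}
For every family of lists from one trial, at most $N/q^2$ of which are inner
lists, one can delete at most $2B$ entries from each list so that all remaining
entries of the family are distinct.
\item\label{it:host2}
For every $X\in\cX$ and every choice of the sets $W_i$ at all sites, the total
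number of poor lists is less than $N^2/q^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{it:host1} consider such a family of $y\ge1$ lists and reveal its
entries one by one, starting with the inner lists. Whatever has been revealed,
the next entry repeats an earlier one with probability at most
$\max\{t/q,\,2nt/N\}\le N^{-3\gamma}$. So the probability of at least $By$
repetitions is at most
\[
	\binom{ty}{By}N^{-3\gamma By}\le\Big(\frac{et}{B}N^{-3\gamma}\Big)^{By}
	\le N^{-\gamma By}\le N^{-4y}\,.
\]
There are at most $N\cdot N^y$ families of $y$ lists from a common trial. Thus,
with probability $1-o(1)$, every family as in~\ref{it:host1} has fewer than
$By$ repetitions, where $y$ is its size. Then fewer than $2By$ of its entries
have a value that occurs more than once, and some list has fewer than $2B$ such
entries. Delete them, put this list aside, and repeat the argument with the
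remaining lists.

For~\ref{it:host2} fix $X$ and the sets $W_i$. If
$|C_i(Y)|\ge\frac12N^{-\gamma}|\Omega_i|$, then the number of entries of a list
of index $i$ that lie in $C_i(Y)$ is binomial with mean at least $N^\gamma/2$.
By Chernoff's inequality, a list is therefore poor with probability at most
$N^{\Delta+1}\exp(-N^\gamma/16)\le N^{-2}$, independently of the other lists.
There are at most $N^2$ lists. Writing $f=N^2/q^3$, the probability that at
least $f$ of them are poor is at most $\binom{N^2}{f}N^{-2f}\le1/f!$. The sets
$W_i$ can be chosen in $\exp(O(q^2N))\le e^f$ ways, because $q^5=o(N)$.
Hence~\ref{it:host2} fails with probability at most $e^{2f}/f!=o(1)$.
\end{proof}

\section{Technical lemma}\label{sec:tech}

In the proof of Theorem~\ref{thm:main} the graph $X$ will contain all blue
edges. The next definition describes the configurations along which a red copy
of $H$ can pass from the random part of $G$ into the core of a site.

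\begin{dfn}\label{dfn:funnel}
Let $X$ be a graph on $V$ and let the edges of $\Gamma$ be coloured red and
blue. A \emph{funnel} at a site is a tuple
$(x_1,\dots,x_{3m})\in\Omega_1\times\dots\times\Omega_{3m}$ such that
\begin{enumerate}[label=\rmlabel]
\item $x_ix_{i'}\notin E(X)$ whenever $i<i'\le2m$, and
\item $x_ix_{i'}$ is a red edge of $\Gamma$ whenever $m<i<i'$ and $i'>2m$.
\end{enumerate}
\end{dfn}

\begin{lemma}\label{lem:tech}
There are an integer $M$ and constants $\alpha$, $\eta>0$, depending only on
$d$ and $\Delta$, such that the following holds for all large primes $q$. Let
$F$ be a $d$-degenerate graph with maximum degree at most $\Delta$ and at most
$N^{1-3k\gamma}$ vertices. Suppose that $\Gamma$ is coloured red and blue with
no blue copy of $F$, and that $X$ is a graph on $V$ which is $\alpha$-close to
$K_m$-free. Then there are at least $\eta q^2$ sites at which the funnels have
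density at least $\eta$.
\end{lemma}

\begin{proof}
We sample a configuration of bounded size and apply Ramsey's theorem to it.
This yields either a funnel or a blue pattern. We then show that the blue
pattern is unlikely, since otherwise it could be expanded to a blue copy of $F$.

\medskip
\noindent\textbf{A random configuration.}
For $j\in[k]$ and $a\in[M]$ let $L^j_a\subseteq\FF^3$ be a uniformly random
affine line of direction $v_a$, all chosen independently. For $a<b$ the line
$L^j_a$ meets the plane $L^j_b+\FF w_a$ in a single point, which we call
$p^j(a,b)$. As $v_a$, $v_b$, $w_a$ are linearly independent,
\begin{equation}\label{eq:unif}
\begin{aligned}
	&\text{given $L^j_a$, the point $p^j(a,b)$ is uniform on $L^j_a$, and}\\
	&\text{given $L^j_b$, the point $p^j(a,b)$ is uniform on $L^j_b+\FF w_a$.}
\end{aligned}
\end{equation}
In particular, $p^j(a,b)$ is uniform on $\FF^3$.

A \emph{label} is a sequence $\sigma=(a_j,b_j)_{j\in[k]}$ of pairs with
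$1\le a_j<b_j\le M$. It defines the random vertex $x_\sigma\in V$ with
$x_\sigma(j)=p^j(a_j,b_j)$. Let $\sigma'=(a'_j,b'_j)_{j\in[k]}$ be another
label. We say that $\sigma$ \emph{precedes} $\sigma'$ in coordinate $j$ if
$b_j<a'_j$. The ordered pair $(\sigma,\sigma')$ is \emph{free} if $\sigma$
precedes~$\sigma'$ in every coordinate. If in each coordinate other than $j$
one of the two labels precedes the other, then we call $(\sigma,\sigma')$
\begin{itemize}
\item a \emph{$j$-line pair} if $a_j=a'_j<b_j<b'_j$,
\item a \emph{$j$-plane pair} if $a_j<b_j=a'_j<b'_j$,
\item a \emph{$j$-pencil pair} if $a_j<a'_j<b_j=b'_j$.
\end{itemize}
The \emph{type} of such a pair records its kind, the index $j$, and which label
precedes the other in each of the remaining coordinates. The free pairs form
one further type. No other pairs of labels will be considered.

For a line pair or a plane pair, the vertices $x_\sigma$ and $x_{\sigma'}$ are
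equal or adjacent in $\Gamma$. For a free pair or a pencil pair they are
independent and uniform on $V$. This is clear except in coordinate $j$ of a
$j$-pencil pair. There, with $b=b_j=b'_j$, the line $L^j_b$ is the intersection
of the planes $L^j_b+\FF w_{a_j}$ and $L^j_b+\FF w_{a'_j}$. So its $q^2$ values
correspond bijectively to the $q^2$ pairs of planes from these two parallel
classes. Hence the two planes are independent, and the claim follows
from~\eqref{eq:unif}.

Put $z=m^2(m+1)\ge6m$. The pairs of one type correspond bijectively to the
$k$-tuples of subsets of $[M]$ of certain sizes, each equal to $3$ or $4$.
Applying Theorem~\ref{thm:ramsey} once for each type, we may therefore choose
$M$ with the following property. For every red-blue colouring of the pairs
there are $z$-element sets $I_1,\dots,I_k\subseteq[M]$ such that, among labels
with $a_j$, $b_j\in I_j$ for all $j$, the colour of a pair depends only on its
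type. Set $\alpha=M^{-4k}/4$.

\medskip
\noindent\textbf{The two outcomes.}
Let $X^-$ be a set of at most $\alpha\binom N2$ edges whose deletion makes $X$
free of $K_m$. Since $k\ge2$, the two vertices of any pair are independent in
at least one coordinate, so they coincide with probability at most $q^{-3}$.
Thus, with probability at least $1-M^{4k}(q^{-3}+\alpha)\ge1/2$, every pair
gives two distinct vertices and no free pair or pencil pair gives an edge of
$X^-$. Suppose that this happens.

Give every line pair and plane pair the colour of its edge in $\Gamma$. Colour
a free pair or pencil pair blue if it gives an edge of $X$, and red otherwise.
Take $I_1,\dots,I_k$ as above, so that we may speak of red and blue types. The
free type is red, since otherwise $m$ labels, each preceding the next in every
coordinate, would give a copy of $K_m$ in $X$ avoiding $X^-$. For the same
reason, for every $j$, the $j$-pencil type in which the first label precedes
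the second in all other coordinates is red. One of the following two cases
occurs.

\smallskip
\noindent\emph{Case 1: for some $j$, some $j$-line type and some $j$-plane
type are red.}
We choose labels $\rho_i$, $\sigma_i$, $\tau_i$ for $i\in[m]$. In coordinate
$j$ take the first $2m+1$ elements $a_1<\dots<a_m<c<b_1<\dots<b_m$ of $I_j$,
and assign $(a_i,c)$ to $\sigma_i$ and $(c,b_i)$ to $\tau_i$. In a coordinate
$j'\ne j$ split the first $4m$ elements of $I_{j'}$ into $2m$ consecutive
pairs. The labels $\sigma_i$ receive the first $m$ or the last $m$ of these
pairs, as the red $j$-plane type prescribes, in increasing order. The labels
$\tau_i$ receive the others, in increasing or decreasing order, as the red
$j$-line type prescribes. Finally, in every coordinate, $\rho_1,\dots,\rho_m$
receive consecutive pairs of larger elements, in increasing order.

All pairs $(\sigma_i,\rho_{i'})$ and $(\sigma_i,\tau_{i'})$ are then red, and so
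are $(\rho_i,\rho_{i'})$, $(\sigma_i,\sigma_{i'})$, and $(\tau_i,\tau_{i'})$ for
$i<i'$. Consequently,
\begin{equation}\label{eq:funnel}
	(x_{\rho_1},\dots,x_{\rho_m},x_{\sigma_1},\dots,x_{\sigma_m},x_{\tau_1},\dots,x_{\tau_m})
\end{equation}
is a funnel at the site with frame $(j,a_1,\dots,a_m,c)$ and line $L^j_c$.

\smallskip
\noindent\emph{Case 2: for every $j$, all $j$-line types are blue or all
$j$-plane types are blue.}
For each $j$ we select one of these two kinds all of whose types are blue.

\smallskip
The number of possibilities for $j$ and the labels in Case~1, and for the sets
$I_j$ and the selected kinds in Case~2, is bounded in terms of $d$ and
$\Delta$. So for some $\eta=\eta(d,\Delta)>0$ one fixed possibility occurs with
probability at least $2\eta$.

Suppose that it belongs to Case~1. Apart from $L^j_c$, no line is used by two
of the fixed labels. By~\eqref{eq:unif}, given $L^j_c$, the
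tuple~\eqref{eq:funnel} is therefore uniform on
$\Omega_1\times\dots\times\Omega_{3m}$. It is a funnel with probability at
least $2\eta$, so for at least $\eta q^2$ values of $L^j_c$ the funnels have
density at least $\eta$. This is the assertion of the lemma. It remains to
derive a contradiction if the fixed possibility belongs to Case~2.

\medskip
\noindent\textbf{Embedding $F$.}
Split each $I_j$ into $m^2$ blocks $Z_{j,h}$, $h\in[m^2]$, of $m+1$ consecutive
elements. Let $\Theta_{j,h}$ be the set of possible values of
$(L^j_a)_{a\in Z_{j,h}}$. Let $\cS\subseteq\prod_{j,h}\Theta_{j,h}$ consist of
the outcomes in which every pair of a selected kind, formed by labels from
$I_1,\dots,I_k$, gives a blue edge of $\Gamma$. By assumption $\cS$ has density
at least $\eta$. We order the factors lexicographically and apply
Lemma~\ref{lem:drc}\,\ref{it:drc1} with $\ell=km^2$ and $D=m^2$.

Take $\cP_1,\dots,\cP_k$ from Lemma~\ref{lem:stars}, regarding parts of
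different partitions as different objects. A part has at most $m$ vertices and
meets fewer than $m^2$ edges of $F$. So we can give each $Q\in\cP_j$ a
\emph{class} $(j,h)$ with $h\in[m^2]$ such that parts of $\cP_j$ joined by an
edge have different classes. Suppose that $Q$ has class $(j,h)$ and write
$Z_{j,h}=\{i_0<\dots<i_m\}$. We assign distinct pairs to the vertices of the
star $Q$ as follows.
\begin{itemize}
\item If the line kind was selected for $j$, the centre receives $(i_0,i_1)$
and the leaves receive pairs $(i_0,i_r)$ with $2\le r\le m$.
\item If the plane kind was selected for $j$, the centre receives
$(i_{m-1},i_m)$ and the leaves receive pairs $(i_r,i_{m-1})$ with
$0\le r\le m-2$.
\end{itemize}
In this way every vertex of $F$ obtains a label. Consider an edge $e$ inside a
part of $\cP_j$. For $j'\ne j$ its ends lie in distinct parts of $\cP_{j'}$,
and these have different classes. Hence the labels of the ends of $e$, suitably
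ordered, form a pair of the kind selected for $j$. Moreover, the $2k-1$ parts
meeting $e$ have pairwise different classes.

We shall choose a value $\theta(Q)\in\Theta_{j,h}$ for every part $Q$ of class
$(j,h)$. These values define a map $\varphi\colon V(F)\to V$: if
$u\in Q\in\cP_j$ received the pair $(a,b)$, then $\varphi(u)(j)$ is the point
$p^j(a,b)$ computed from the lines in $\theta(Q)$. If the values of the parts
meeting an edge $e$ all appear, in the positions given by their classes, in one
member of $\cS$, then $\varphi$ maps $e$ to a blue edge.

We treat the classes in order. For every edge $e$ we maintain a sequence $s_e$,
which lies in $\cS_i$ once $i$ classes have been treated. When the $i$-th class
is treated, each of its parts $Q$ in turn receives a value $\theta(Q)$ with
$(s_e,\theta(Q))\in\cS_i$ for all edges $e$ meeting $Q$. By
Lemma~\ref{lem:drc}\,\ref{it:drc1} the admissible values have density at least
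$N^{-\gamma}$. Each edge meets at most one part of this class, and we append
the value of that part to $s_e$. If there is no such part, we extend $s_e$ to
an arbitrary member of $\cS_i$. In the end $\varphi$ maps all edges of $F$ to
blue edges.

We use the remaining freedom to make $\varphi$ injective. Put $\lambda_0=v(F)$
and $\lambda_j=\lceil2mN^\gamma\lambda_{j-1}/q^3\rceil$. We ensure that, for
each $j$, at most $\lambda_j$ vertices of $F$ have any given first $j$
coordinates. Suppose that we are about to choose $\theta(Q)$ for $Q\in\cP_j$,
and let $u\in Q$. Call $p\in\FF^3$ \emph{full} for $u$ if $\lambda_j$ vertices
that agree with $u$ in the first $j-1$ coordinates already have $j$-th
coordinate $p$. At most $\lambda_{j-1}/\lambda_j\le q^3N^{-\gamma}/(2m)$ points
are full for $u$. If $\theta(Q)$ is uniformly random, then $\varphi(u)(j)$ is
uniform on $\FF^3$. Furthermore, the pairs of two vertices of $Q$ share exactly
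one element, so by~\eqref{eq:unif} these vertices obtain the same $j$-th
coordinate with probability at most $1/q$. The values that give some vertex of
$Q$ a full point, or two vertices of $Q$ the same point, thus have density at
most $N^{-\gamma}/2+m^2/q<N^{-\gamma}$, and we can avoid them.

Finally, $\lambda_j\le\max\{1,4mN^\gamma\lambda_{j-1}/q^3\}$ and
$4mN^\gamma<q^3$ give
\[
	\lambda_k\le\max\big\{1,(4mN^\gamma)^k\,v(F)/N\big\}=1\,.
\]
So $\varphi$ is an embedding of $F$ into the blue subgraph of $\Gamma$, a
contradiction.
\end{proof}

\section{Proof of the main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first fix the host graph. Given a colouring, we then select a trial with few
poor lists and use it to embed $H$.

\medskip
\noindent\textbf{Constants and the host graph.}
Let $M$, $\alpha$, and $\eta$ be given by Lemma~\ref{lem:tech}. By enlarging $C$
we may assume that $n$ is large. Bertrand's postulate provides a prime $q$ such
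that $N=q^{3k}$ satisfies
\[
	n^{1/(1-3k\gamma)}\le N\le8^kn^{1/(1-3k\gamma)}\,.
\]
For every $d$-degenerate graph $F$ with at most $n$ vertices and maximum degree
at most~$\Delta$, apply Theorem~\ref{thm:cont} to the disjoint union of $F$
and $K_{1,\Delta}$, and let $\cX$ be the union of the resulting families of
graphs on $V$. There are $\exp(O(N\log N))$ such graphs $F$. By~\eqref{eq:m2}
and $d<k$ we get
\[
	|\cX|\le\exp\big(O(N^{2-1/d}\log^3N)\big)\le\exp\big(N^{2-1/k}\big)=\exp(N^2/q^3)\,.
\]
Fix lists with both properties of Lemma~\ref{lem:host}, and let $G$ be the
corresponding graph. Since $3k=9d-3$, we have
$6k\gamma\le\frac1{27d^2}\le\frac1{3k}-\frac1{9d}$, and hence
$2-\frac1{3k}\le(1-3k\gamma)(2-\frac1{9d})$. So~\eqref{eq:size} yields
$e(G)=O(n^{2-1/(9d)})$.

\medskip
\noindent\textbf{Finding a good trial.}
Consider a red-blue colouring of $E(G)$ with no blue copy of one of the graphs
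$F$ above. Then all blue edges lie in some $X\in\cX$, and $X$ is $\alpha$-close
to $K_m$-free. By Lemma~\ref{lem:tech} there are at least $\eta q^2$
\emph{good} sites, at which the funnels have density at least $\eta$. At each
good site apply Lemma~\ref{lem:drc}\,\ref{it:drc2} to the set of funnels, with
$\ell=3m$ and $D=\Delta$, to obtain sets $W_1,\dots,W_{3m}$. At all other sites
let these sets be empty.

By Lemma~\ref{lem:host}\,\ref{it:host2} and averaging, some trial at a good
site has at most
\[
	\frac{N^2/q^3}{\eta q^2J}\le\frac{N^{1-2\gamma}}{\eta q^2}
\]
poor lists. We fix this trial and its site. Let $S$ be the set of vertices of
$H$ with a poor list, let $R$ be the set of vertices outside $S$ with a
neighbour in $S$, and let $T=V(H)\setminus(R\cup S)$. Then
\begin{equation}\label{eq:S}
	|S|<N^{-\gamma}|P|\qquad\text{and}\qquad|R|\le\Delta|S|\le N/q^2\,.
\end{equation}
Vertices of $T$ will use their outer lists, and vertices of $R$ their inner
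lists. By Lemma~\ref{lem:host}\,\ref{it:host1} we can delete at most $2B$
entries from each of these lists so that all remaining entries are distinct.

\medskip
\noindent\textbf{Embedding $H$.}
For $u\in V(H)$ put
\[
	\iota(u)=
	\begin{cases}
		\psi(u)&\text{if }u\in T,\\
		m+\psi(u)&\text{if }u\in R,\\
		2m+\psi(u)&\text{if }u\in S.
	\end{cases}
\]
Adjacent vertices have different values of $\iota$, and no edge joins $T$ to
$S$. We embed the vertices in order of increasing $\iota$, mapping each $u$
into $W_{\iota(u)}$. Let $u$ be the next vertex, let $i=\iota(u)$, and let $Y$
be the set of images of its embedded neighbours.

Suppose first that $u\in T\cup R$, so that $i\le2m$. By the choice of the sets
$W_i$ and the first condition of Definition~\ref{dfn:funnel}, at least
$N^{-\gamma}|\Omega_i|$ vertices of $W_i$ have no neighbour in $Y$ in the graph
$X$. As $|P|\le|\Omega_i|/q$, it follows that
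$|C_i(Y)|\ge\frac12N^{-\gamma}|\Omega_i|$. The list used by $u$ has index $i$
and is not poor, so one of its remaining entries $x$ lies in $C_i(Y)$. We map
$u$ to~$x$. This vertex has not been used before and lies outside $P$. Every
$y\in Y$ is on a list of a neighbour of $u$, so $xy$ is an edge of $G$. It is
not an edge of $X$, and hence it is red.

Suppose now that $u\in S$. All its neighbours lie in $R\cup S$. By the choice
of the sets $W_i$ and the second condition of Definition~\ref{dfn:funnel}, at
least $N^{-\gamma}|P|$ vertices of $W_i\subseteq P$ are joined to all of $Y$ by
red edges of $\Gamma$. Only vertices of $S$ are mapped into $P$, so
by~\eqref{eq:S} one of these vertices is unused, and we map $u$ to it.

Once all vertices have been treated, we have a red copy of $H$ in $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
P.~Allen and J.~B\"ottcher,
\emph{Partition universality for graphs of bounded degeneracy and degree},
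preprint (2022).

\bibitem{AC}
N.~Alon and M.~Capalbo,
\emph{Sparse universal graphs for bounded-degree graphs},
Random Structures Algorithms \textbf{31} (2007), 123--133.

\bibitem{ACKRRSz}
N.~Alon, M.~Capalbo, Y.~Kohayakawa, V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi,
\emph{Universality and tolerance},
Proc.\ 41st IEEE Symposium on Foundations of Computer Science (2000), 14--21.

\bibitem{Beck}
J.~Beck,
\emph{On size Ramsey number of paths, trees, and circuits.~I},
J.~Graph Theory \textbf{7} (1983), 115--129.

\bibitem{CDMM}
M.~Campos, G.~Dahia, J.~P.~Marciano, and G.~O.~Mota,
\emph{Size-Ramsey for bounded-degree graphs via containers},
arXiv:2612.15401.

\bibitem{CMRST}
D.~Clemens, M.~Miralaei, D.~Reding, M.~Schacht, and A.~Taraz,
\emph{On the size-Ramsey number of grid graphs},
Combin.\ Probab.\ Comput.\ \textbf{30} (2021), 670--685.

\bibitem{CFS}
D.~Conlon, J.~Fox, and B.~Sudakov,
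\emph{Ramsey numbers of sparse hypergraphs},
Random Structures Algorithms \textbf{35} (2009), 1--14.

\bibitem{CNTcubic}
D.~Conlon, R.~Nenadov, and M.~Truji\'c,
\emph{The size-Ramsey number of cubic graphs},
arXiv:2110.01897.

\bibitem{CNTgrid}
D.~Conlon, R.~Nenadov, and M.~Truji\'c,
\emph{On the size-Ramsey number of grids},
arXiv:2202.01654.

\bibitem{DP}
N.~Dragani\'c and K.~Petrova,
\emph{Size-Ramsey numbers of graphs with maximum degree three},
arXiv:2207.05048.

\bibitem{EFRS}
P.~Erd\H os, R.~J.~Faudree, C.~C.~Rousseau, and R.~H.~Schelp,
\emph{The size Ramsey number},
Period.\ Math.\ Hungar.\ \textbf{9} (1978), 145--161.

\bibitem{GRS}
R.~L.~Graham, B.~L.~Rothschild, and J.~H.~Spencer,
\emph{Ramsey theory}, 2nd ed., Wiley, New York, 1990.

\bibitem{KPR}
Y.~Kohayakawa, H.~J.~Pr\"omel, and V.~R\"odl,
\emph{Induced Ramsey numbers},
Combinatorica \textbf{18} (1998), 373--404.

\bibitem{KRSSz}
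Y.~Kohayakawa, V.~R\"odl, M.~Schacht, and E.~Szemer\'edi,
\emph{Sparse partition universal graphs for graphs of bounded degree},
Adv.\ Math.\ \textbf{226} (2011), 5041--5065.

\bibitem{KR}
A.~V.~Kostochka and V.~R\"odl,
\emph{On Ramsey numbers of uniform hypergraphs with given maximum degree},
J.~Combin.\ Theory Ser.~A \textbf{113} (2006), 1555--1564.

\bibitem{RSz}
V.~R\"odl and E.~Szemer\'edi,
\emph{On size Ramsey numbers of graphs with bounded degree},
Combinatorica \textbf{20} (2000), 257--262.

\bibitem{Tik}
K.~Tikhomirov,
\emph{On bounded degree graphs with large size-Ramsey numbers},
arXiv:2210.05818.

\end{thebibliography}

\end{document}
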